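\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm2}{Theorem}
\newtheorem*{prop2}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Ep}{E[p^\infty]}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\s}{\vec{s}}
\newcommand{\wE}{\widehat{E}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bC}{\mathbf{C}}
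\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title{A short proof of the projectivity theorems for signed Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent Lim proved that Kobayashi's plus/minus norm groups are cohomologically trivial in unramified extensions, and deduced (quasi-)projectivity theorems for the non-primitive mixed signed Selmer groups of an elliptic curve. We give a short proof of these results in their full generality. The main step is a count of generators and relations. Tate's Euler characteristic formulas for finite modules show that a slight enlargement of the dual Selmer group is presented by a square matrix over the equivariant Iwasawa algebra. This count replaces the weak Leopoldt statement, the surjectivity of the global-to-local map, the twisting argument for finite submodules and the descent to intermediate fields.
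\end{abstract}

\section{Introduction}

Fix an odd prime $p$. Consider first an elliptic curve $E$ over $\Qp$ which has good reduction and $a_p=0$, and a finite unramified extension $\mK$ of $\Qp$ with cyclotomic $\Zp$-extension $\mK_\infty$. Inside the formal group $\wE(\mK_\infty)$ lie Kobayashi's norm groups $\wE^\pm(\mK_\infty)$ \cite{Kob}, which supply the local conditions for the signed Selmer groups. Lim \cite{Lim} determined their cohomology.

\begin{prop2}[Proposition \ref{pm}]
Let $H$ be a subgroup of $\Gal(\mK/\Qp)$. The group $H^i(H,\wE^\pm(\mK_\infty)\ot\Qp/\Zp)$ equals $\wE^\pm(\mK_\infty^H)\ot\Qp/\Zp$ for $i=0$ and vanishes for $i\geq1$.
\end{prop2}

Lim derives this from a vanishing theorem of Coates--Greenberg \cite{CG} and the equality $\wE=\wE^++\wE^-$ of Kobayashi and Kim \cite{Kob,Kim14}. We do not need the former, and we prove the latter directly from the relation $\mathrm{Frob}^2=-p$.

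The main theorems of \cite{Lim} are global. Let $F'\subseteq F\subseteq K$ be number fields with $K/F$ Galois, and let $E$ now be an elliptic curve over $F'$. The standing hypotheses are these.
\begin{itemize}
\item[(S1)] Every prime of $F'$ above $p$ is a prime of good reduction for $E$.
\item[(S2)] At least one of these primes is supersingular.
\item[(S3)] Every supersingular prime $u\mid p$ of $F'$ is unramified in $K$, and satisfies $F'_u=\Qp$ and $a_u=0$.
\end{itemize}
Choose a finite set $\Si$ of primes of $F$ containing the archimedean primes, the primes above $p$, the bad primes of $E$, and the primes ramified in $F/F'$ or $K/F$. Write $\Si=\Si_p^{ord}\sqcup\Si_p^{ss}\sqcup\Si_1$, where the first two sets consist of the ordinary and the supersingular primes above $p$. Let $K_\infty$ be the cyclotomic $\Zp$-extension of $K$, and put $G=\Gal(K/F)$ and $\La=\Zp[[\Gal(K_\infty/K)]]$.

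Fix signs $\s\in\{\pm\}^{\Si_p^{ss}}$. We write $X^{\s}$ for the Pontryagin dual of the signed Selmer group of $E$ over $K_\infty$. For $\Si_0\subseteq\Si_1$, we write $X^{\s}_{\Si_0}$ for the dual of the non-primitive group, in which no condition is imposed above $\Si_0$ (see Subsection \ref{definitions}). Put\footnote{In \cite{Lim} this index is called the inertia degree. The order of the inertia group is meant, as the proof of \cite[Lemma 5.1]{Lim} shows. See also Remark \ref{sharp}.}
\[\Phi_{K/F}=\{v\in\Si_1 : p\text{ divides the ramification index of $v$ in }K/F\}.\]
A prime $v\in\Si_p^{ord}$ is \emph{anomalous} for $E/K$ if the reduced curve $\tE_v$ has a point of order $p$ over the residue field of a prime of $K$ above $v$. For a finitely generated torsion $\La$-module $M$, let $\theta(M)$ be the largest $\alpha$ such that $\La/p^\alpha$ is an elementary factor of $M$, or $0$ if there is no such factor. Thus $\theta(M)\leq1$ means that $pM$ is finitely generated over $\Zp$.

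\begin{thm2}[Theorem \ref{main1}]
Assume (S1)--(S3), and let $\Si_0\supseteq\Phi_{K/F}$. If $X^{\s}$ is $\La$-torsion with $\theta(X^{\s})\leq1$, then the $\Zp[G]$-module $X^{\s}_{\Si_0}/X^{\s}_{\Si_0}[p]$ is quasi-projective. If $X^{\s}$ is finitely generated over $\Zp$, then $X^{\s}_{\Si_0}$ is itself quasi-projective.
\end{thm2}

\begin{thm2}[Theorem \ref{main2}]
Assume (S1)--(S3), and let $\Si_0\supseteq\Phi_{K/F}$. Suppose that each $v\in\Si_p^{ord}$ is non-anomalous for $E/K$ or at most tamely ramified in $K/F$. If $X^{\s}$ is $\La$-torsion, then $X^{\s}_{\Si_0}$ has a free $\La[G]$-resolution of length one. If $X^{\s}$ is finitely generated over $\Zp$, then $X^{\s}_{\Si_0}$ is projective over $\Zp[G]$.
\end{thm2}

Lim's proof adapts Greenberg's treatment of the ordinary case \cite{G11}, and Forr\'as--M\"uller \cite{FM} follow the same outline for certain ramified extensions. That proof has four stages:
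\begin{enumerate}
\item the vanishing of $H^2$ over $K_\infty$ and the surjectivity of the global-to-local map;
\item the absence of finite submodules, proved by twisting, with a structure theorem of Kitajima--Otsuki \cite{KO} as local input;
\item descent from $K_\infty$ to the intermediate fields;
\item for quasi-projectivity, a criterion in terms of the Herbrand quotients of character components.
\end{enumerate}
We go through none of these stages. Both theorems come from the following statement, which requires no torsion hypothesis and no condition on $\Si_0$ or on the ordinary primes.

\begin{thm2}[Theorem \ref{square}]
Assume (S1)--(S3). There is an exact sequence
\[0\lra X^{\s}_{\Si_0}\lra\tX\lra B^\vee\lra0,\]
where $\tX$ is the cokernel of a square matrix over $\La[G]$, and $B$ is an explicit finite sum of groups of local torsion points.
\end{thm2}

The idea is as follows. If the conditions at the supersingular primes are dropped, Tate's formulas give a presentation with $d=\sum_{v\in\Si_p^{ss}}[F_v:\Qp]$ more generators than relations. The signed conditions then add at most $d$ relations. A square matrix with torsion cokernel is injective, so cohomological triviality and the absence of finite submodules follow together. Apart from textbook material, the only arithmetic result we quote is the standard description of the Kummer image at an ordinary prime.

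Several ideas are borrowed. The module $\tX$ is the dual of an extended Selmer group in the sense of Nekov\'a\v{r} \cite{Ne}. Square presentations of ordinary Selmer modules appear in Mazur--Rubin \cite{MR}, and the count in Proposition \ref{count} is the one behind the balanced modules of Calegari--Geraghty \cite{CaG}. The closest work is that of Kataoka. In \cite{Ka1} he proves finiteness of projective dimension for abelian extensions of $\Q$ by constructing equivariant Coleman maps. In \cite{Ka2} he obtains Kida's formula for $\mu=0$ from perfect Selmer complexes of Euler characteristic zero, and sketches the purely supersingular case. Our argument uses neither Coleman maps nor the perfectness of Iwasawa cohomology. Of the signed condition it needs only a bound on a number of generators.

The paper is arranged as follows. Section \ref{algebra} contains the algebra and the facts we quote from Galois cohomology. Section \ref{local} treats the norm groups. The three theorems above are proved in Section \ref{global}. In Section \ref{applications} we determine exactly when a free resolution of length one exists.

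\section{Projectivity criteria}\label{algebra}

In this section $G$ is any finite group, $\Ga\cong\Zp$ and $\mG=G\times\Ga$. Put $\La=\Zp[[\Ga]]\cong\Zp[[T]]$ and $R=\La[G]$. Pontryagin duals, with the contragredient action, are denoted by $(-)^\vee$, and $\dim$ means $\dim_{\Fp}$. The ring $R$ has finitely many simple modules, all finite and killed by $p$.

A $G$-module is \emph{cohomologically trivial} if its Tate cohomology vanishes in all degrees for all subgroups of $G$. For a $\Zp[G]$-module it suffices to test $p$-subgroups. The property passes to direct summands, direct limits, induced modules and Pontryagin duals. If two terms of a short exact sequence have it, so does the third.

\subsection{Free resolutions}

The two results of this subsection are standard (compare \cite[Propositions 2.1.1 and 2.4.1]{G11}). We include their proofs.

\begin{lemma}\label{projective}
Let $\Op$ be $\La$, $\Zp$ or a field of characteristic $p$. A finitely generated $\Op[G]$-module $Z$ which is free over $\Op$ and cohomologically trivial is projective.
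\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of $\Op$, and let $P$ be a Sylow $p$-subgroup of $G$. Dividing by an element of $\Op$ that acts injectively preserves cohomological triviality, so $\bar Z=\kappa\ot_\Op Z$ is cohomologically trivial. Thus $\Tor_1^{\kappa[P]}(\kappa,\bar Z)=H_1(P,\bar Z)=0$, and $\bar Z$ is free over the local ring $\kappa[P]$. Lifting a basis gives a surjection $\Op[P]^r\to Z$, which is bijective because the $\Op$-ranks agree. As $[G:P]$ is a unit, $Z$ is a direct summand of the free module $\Op[G]\ot_{\Op[P]}Z$.
\end{proof}

Recall that a finitely generated $\La$-module has projective dimension at most one if and only if it has no nonzero finite submodule \cite[(5.3.19)]{NSW}.

\begin{proposition}\label{resolution}
Let $0\to Z\to R^b\to X\to0$ be exact, where $X$ is cohomologically trivial and has no nonzero finite $\La$-submodule. Then $Z$ is projective over $R$. If $X$ is $\La$-torsion, then $Z\cong R^b$.
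\end{proposition}

\begin{proof}
The module $Z$ is $\La$-free and cohomologically trivial, hence projective. If $X$ is torsion, then $Z$ and $R^b$ agree over the fraction field of $\La$, so each element of $G$ has the same trace on both. Hence $Z/TZ$ has the character of $\Zp[G]^b$. Finitely generated projective $\Zp[G]$-modules with the same character are isomorphic \cite[\S16.1]{Se}, so $Z/TZ\cong\Zp[G]^b$. Nakayama's lemma gives a surjection $R^b\to Z$, which is bijective because the $\La$-ranks agree.
\end{proof}

\subsection{Quasi-projective modules}

\begin{defn}[\cite{G11}]
A finitely generated $\Zp[G]$-module is \emph{strictly quasi-projective} if it maps to a projective $\Zp[G]$-module with finite kernel and cokernel. It is \emph{quasi-projective} if it has the form $X_2/X_1$ with $X_1\subseteq X_2$ both strictly quasi-projective.
\end{defn}

The next result takes the place of the Herbrand quotient criteria of \cite{G11,HSh}.

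\begin{proposition}\label{quasi}
Let $X'$ be a finitely generated, cohomologically trivial $R$-module such that $pX'$ is finitely generated over $\Zp$. Let $X\subseteq X'$ be a submodule of finite index. Then $X/X[p]$ is quasi-projective. If $X$ is finitely generated over $\Zp$, then $X$ is quasi-projective.
\end{proposition}

\begin{proof}
Put $\kappa=\Fp((T))$. Localizing at the prime $(p)$ of $\La$ kills the modules that are finitely generated over $\Zp$. So $X[p]_{(p)}=X'_{(p)}$. This is a cohomologically trivial $\kappa[G]$-module, and it is projective by Lemma \ref{projective}.

An indecomposable projective $\Fp[G]$-module stays indecomposable over $\kappa$. Indeed, its endomorphism ring is local with a finite residue field $\mathbb{F}_q$, and $\kappa\ot\mathbb{F}_q$ is a field. By the Krull--Schmidt theorem, $X[p]_{(p)}\cong\kappa\ot P$ for some projective $\Fp[G]$-module $P$. Clearing denominators gives a submodule $W\cong\Fp[[T]]\ot P$ of finite index in $X[p]$. As $W$ is cohomologically trivial, so is $X'/W$, and the latter is finitely generated over $\Zp$.

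Write $X'/W=P_2/P_1$ with $P_2$ free of finite rank over $\Zp[G]$. Then $P_1$ is projective by Lemma \ref{projective}. Let $X_1\subseteq X_2$ be the preimages in $P_2$ of $X[p]/W\subseteq X/W$. The groups $X_1/P_1$ and $P_2/X_2$ are finite, so $X_1$ and $X_2$ are strictly quasi-projective, and $X_2/X_1=X/X[p]$. If $X$ is finitely generated over $\Zp$, then $W=0$ and $X=X_2/P_1$.
\end{proof}

\subsection{Generators and relations}

\begin{proposition}\label{count}
Let $C=(C^0\to C^1\to\cdots)$ be a complex of injective discrete $R$-modules, and let $d\geq0$ be an integer. Put $h^i(V)=\dim H^i(\Hom_R(V,C))$. Suppose that for every simple $R$-module $V$, the numbers $h^1(V)$ and $h^2(V)$ are finite and
\[h^0(V)=0,\qquad h^1(V)-h^2(V)=d\dim V.\]
Then $Y=H^1(C)^\vee$ has a presentation $R^{b-d}\to R^b\to Y\to0$ for some $b\geq d$. If moreover $h^2(V)=0$ for all simple $V$, then $Y\cong R^d$.
\end{proposition}

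\begin{proof}
We use Nakayama's lemma in the following form. A compact $R$-module $Z$ is generated by $n$ elements if $\dim\Hom_R(Z,U)\leq n\dim U$ for all simple $U$. Indeed, these inequalities say that $Z$ modulo its radical is a quotient of $R^n$.

The module $H^0(C)$ has no simple submodule, so it is zero. Hence $C^0\to C^1$ is a split injection. After replacing $C^1$ by $C^1/C^0$, we may assume that $C^0=0$. Then $S=H^1(C)$ is the kernel of $C^1\to C^2$. It follows that $\Hom_R(V,S)=H^1(\Hom_R(V,C))$ and
\[\Ext^1_R(V,S)=\coker\big(\Hom_R(V,C^1)\to\Hom_R(V,C^1/S)\big)\subseteq H^2(\Hom_R(V,C)).\]
Dually, for $U=V^\vee$ we have $\dim\Hom_R(Y,U)=h^1(V)$ and $\dim\Ext^1_R(Y,U)\leq h^2(V)$.

Choose $b\geq d$ with $h^1(V)\leq b\dim V$ for all simple $V$. If $h^2$ always vanishes, take $b=d$. There is then an exact sequence $0\to Z\to R^b\to Y\to0$, and applying $\Hom_R(-,U)$ to it gives
\[\dim\Hom_R(Z,U)\leq b\dim U-h^1(V)+h^2(V)=(b-d)\dim U.\]
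So $Z$ is generated by $b-d$ elements.
\end{proof}

Our complexes arise as follows. Let $\g$ be a profinite group with a continuous homomorphism to $\mG$, and let $D$ be a divisible $p$-primary discrete $\g$-module. The group $\Map(\mG,D)$ of locally constant functions carries commuting actions of $\sigma\in\g$ and $\gamma\in\mG$, given by $(\sigma f)(x)=\sigma(f(\sigma^{-1}x))$ and $(\gamma f)(x)=f(x\gamma)$. Consider the complex of continuous cochains
\[\bC(\g,D)=C^\bullet(\g,\Map(\mG,D)).\]
Its terms $\Map(\mG,C^i(\g,D))$ are coinduced from divisible groups, so they are injective discrete $R$-modules. For simple $V$, evaluation at $1\in\mG$ gives
\begin{equation}\label{evaluate}
\Hom_R(V,\bC(\g,D))=C^\bullet\big(\g,\Hom(V,D[p])\big),
\end{equation}
functorially in $\g$ and $D$.

The right side of \eqref{evaluate} is controlled by the theorems of Tate and Poitou, which we now state. Let $M$ be a finite Galois module killed by $p$. Put $M^*=\Hom(M,\mu_p)$ and $\chi=\dim H^0-\dim H^1+\dim H^2$. All the cohomology groups below are finite.
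\begin{itemize}
\item[(T1)] Let $L/\Q_\ell$ be finite. Then $H^i(L,M)=0$ for $i>2$, and $H^2(L,M)$ is dual to $H^0(L,M^*)$. Also $\chi(L,M)$ is $-[L:\Qp]\dim M$ if $\ell=p$, and is $0$ otherwise. See \cite[(7.1.8), (7.2.6), (7.3.1)]{NSW}.
\item[(T2)] Let $\Si$ be a finite set of primes of a number field $F$ containing those above $p\infty$. Let $G_\Si$ be the Galois group of the maximal extension of $F$ unramified outside $\Si$, and let $M$ be a $G_\Si$-module. Then
\[\chi(G_\Si,M)=\sum_{v\mid\infty}\dim H^0(F_v,M)-[F:\Q]\dim M.\]
If $H^0(G_\Si,M^*)=0$, then $H^2(G_\Si,M)\to\bigoplus_{v\in\Si}H^2(F_v,M)$ is surjective. See \cite[(8.7.4), (8.6.10)]{NSW}.
\end{itemize}

\section{Supersingular elliptic curves over $\Qp$}\label{local}

Here $E/\Qp$ has good reduction with $a_p=0$, and $\mK/\Qp$ is finite and unramified with Galois group $\Delta$. Let $\mK_n$ be the $n$-th layer of $\mK_\infty/\mK$. We have $\Gal(\mK_\infty/\Qp)=\Delta\times\Ga$, where $\Ga=\Gal(\mK_\infty/\mK)$.

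Write $\oplus$ for the formal group law, and $\wE(L)$ for the group of points in the maximal ideal of $L$. The formal logarithm has the form $\log z=\sum_{m\geq1} c_mz^m/m$, with $c_m\in\Zp$ and $c_1=1$. For $L/\Qp$ finite, it induces an isomorphism $\wE(L)\ot_{\Zp}\Qp\cong L$ \cite[Chapter IV]{Si}. Since $a_p=0$, the Frobenius endomorphism of the reduced curve has square $-p$. Therefore
\begin{equation}\label{frobenius}
[p](z)\oplus z^{p^2}\equiv0\pmod p.
\end{equation}

\subsection{The formal group}

\begin{lemma}\label{torsion}
The logarithm is injective on $\wE(\mK(\mu_{p^{n+1}}))$ for all $n\geq0$. The index of $\wE(\mK_\infty)$ in $E(\mK_\infty)$ is finite and prime to $p$, and $E(\mK_\infty)[p]=0$.
\end{lemma}

\begin{proof}
By \eqref{frobenius}, $[p](z)/z$ is a unit times an Eisenstein polynomial of degree $p^2-1$. It has no root in $\mK(\mu_{p^{n+1}})$, whose ramification index is $(p-1)p^n$. So the formal group has no torsion there, and the logarithm is injective. The remaining claims follow because $\mK_\infty$ has finite residue field and the reduced curve has no point of order $p$.
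\end{proof}

\begin{lemma}\label{formal}
The $\Delta$-module $\wE(\mK_n)$ is cohomologically trivial for every $n\geq 0$.
\end{lemma}

\begin{proof}
The field $\mK_n$ has a uniformizer fixed by $\Delta$. So each graded piece of the valuation filtration on $\wE(\mK_n)$ is isomorphic to the residue field of $\mK$, which is free over $\Fp[\Delta]$ by the normal basis theorem. Hence $\wE(\mK_n)^\vee$ is a direct limit of cohomologically trivial modules.
\end{proof}

\subsection{The plus/minus norm groups}

By definition, $\wE^+(\mK_n)$ consists of the points of $\wE(\mK_n)$ whose trace to $\mK_{m+1}$ lies in $\wE(\mK_m)$ for all even $m$ with $0\leq m<n$. The group $\wE^-(\mK_n)$ is defined in the same way with odd $m$, and $\wE^\pm(\mK_\infty)=\bigcup_n\wE^\pm(\mK_n)$.

Put $U_0=\mK$ and $U_m=\ker(\Tr:\mK_m\to\mK_{m-1})$ for $m\geq1$, so that $\mK_n=\bigoplus_{m\leq n}U_m$. Each $U_m$ is the tensor product of $\mK$ with its analogue over $\Qp$, and so is a nonzero free $\Qp[\Delta]$-module. Set
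\[U^+=U_0+U_2+U_4+\cdots,\qquad U^-=U_0+U_1+U_3+\cdots.\]
The trace of $x\in\mK_n$ to $\mK_{m+1}$ lies in $\mK_m$ exactly when the $U_{m+1}$-component of $x$ is zero. As the logarithm is injective and Galois equivariant, we obtain
\begin{equation}\label{description}
\wE^\pm(\mK_n)=\{P\in\wE(\mK_\infty):\log P\in U^\pm\cap\mK_n\}.
\end{equation}

The next lemma is due to Kobayashi and Kim \cite{Kob,Kim14}. The operator $\mD$ in our proof comes from Honda's theory \cite{Ho}, and its use to produce points over cyclotomic fields goes back to Perrin-Riou \cite{PR} and Kobayashi.

\begin{lemma}\label{sum}
We have $\wE^+(\mK_n)\cap\wE^-(\mK_n)=\wE(\mK)$ and $\wE^+(\mK_n)+\wE^-(\mK_n)=\wE(\mK_n)$.
\end{lemma}

\begin{proof}
The first equality is clear from \eqref{description}. For the second, let $\Op$ be the ring of integers of $\mK$, let $\sigma$ be its Frobenius, and put $I=t\Op[[t]]$. Let $\varphi$ be the continuous ring endomorphism of $\Op[[t]]$ which extends $\sigma$ and sends $t$ to $(1+t)^p-1$.

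For $f\in I$ we have $\varphi^2f\equiv f^{p^2}\pmod p$, so $[p](f)\oplus\varphi^2f\in pI$ by \eqref{frobenius}. The logarithm maps $pI$ into itself. We thus have a homomorphism
\[\mD:(I,\oplus)\lra(I,+),\qquad \mD f=p^{-1}\log\big([p](f)\oplus\varphi^2f\big).\]
If $f\equiv at^m\pmod{t^{m+1}}$ with $m\geq1$, then $\mD f\equiv(a+p^{2m-1}\sigma^2(a))t^m\pmod{t^{m+1}}$. So $\mD$ is bijective on the graded pieces of the $t$-adic filtration, and is therefore bijective.

Let $\zeta$ be a root of unity of order $p^{n+1}$. Given $f\in I$, put $g=\mD f$ and $P_j=(\varphi^{2j}f)(\zeta-1)\in\wE(\mK(\zeta))$. Then $P_j=0$ for $2j>n$, and
\[(\varphi^{2j}g)(\zeta-1)=\log P_j+p^{-1}\log P_{j+1}.\]
Multiplying by $(-p)^{-j}$ and summing over $j$, we find
\[\log\big(f(\zeta-1)\big)=\sum_{j\geq0}(-p)^{-j}(\varphi^{2j}g)(\zeta-1).\]
The homomorphism $I\to\wE(\mK(\zeta))$ given by $g\mapsto(\mD^{-1}g)(\zeta-1)$ is surjective, since $\zeta-1$ is a uniformizer of the totally ramified extension $\mK(\zeta)/\mK$. By the last formula it kills the multiples of $(1+t)^{p^{n+1}}-1$. Modulo these, $I$ is additively generated by the polynomials $a((1+t)^i-1)$ with $a\in\Op$ and $i\geq1$. Hence $\wE(\mK(\zeta))$ is generated by points $P$ with
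\[\log P=\sum_{j\geq0}(-p)^{-j}\sigma^{2j}(a)\big(\xi^{p^{2j}}-1\big),\qquad a\in\Op,\ \xi\in\mu_{p^{n+1}}.\]

The trace from $\mK(\zeta)$ to $\mK_n$ sends $1$ into $U_0$, and sends a root of unity of order $p^{m+1}$ into $U_m$. For the nontrivial roots among $\xi,\xi^{p^2},\xi^{p^4},\dots$, these numbers $m$ all have the same parity. So the trace of $P$ lies in $\wE^+(\mK_n)$ or in $\wE^-(\mK_n)$. Finally, the trace $\wE(\mK(\zeta))\to\wE(\mK_n)$ is surjective, because the degree $p-1$ is a unit in $\Zp$.
\end{proof}

\begin{proposition}\label{pm}
The $\Delta$-module $\wE^\pm(\mK_\infty)\ot\Qp/\Zp$ is cohomologically trivial. Its group of invariants under a subgroup $H$ of $\Delta$ is $\wE^\pm(\mK_\infty^H)\ot\Qp/\Zp$.
\end{proposition}

\begin{proof}
By Lemma \ref{sum}, the direct sum of $\wE^+(\mK_n)$ and $\wE^-(\mK_n)$ is an extension of $\wE(\mK_n)$ by $\wE(\mK)$. By Lemma \ref{formal}, both summands are cohomologically trivial. Hence so is the union $M=\wE^\pm(\mK_\infty)$. Now take the cohomology of
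\[0\lra M\lra M\ot_{\Zp}\Qp\lra M\ot\Qp/\Zp\lra0,\]
and note that $M^H=\wE^\pm(\mK_\infty^H)$ by definition.
\end{proof}

By \eqref{description}, the quotient $\wE(\mK_\infty)/\wE^\pm(\mK_n)$ is torsion-free for $n\leq\infty$. In view of Lemma \ref{torsion}, the inclusion and the Kummer map therefore give injections
\begin{equation}\label{injections}
\wE^\pm(\mK_n)\ot\Qp/\Zp\hookrightarrow\wE^\pm(\mK_\infty)\ot\Qp/\Zp\hookrightarrow H^1(\mK_\infty,\Ep).
\end{equation}
Let $J^\pm$ be the cokernel of the second map. The following bound is all we need to know about it. More precise structure theorems are proved in \cite{KO,Ka1}.

\begin{proposition}\label{cyclic}
The $\La[\Delta]$-module $N=(J^\pm)^\vee$ is generated by one element.
\end{proposition}

\begin{proof}
Let $V$ be a simple $\La[\Delta]$-module and put $M=\Hom(V,E[p])$. Over $\mK_\infty$, both $M$ and $M^*\cong V\ot E[p]$ are sums of copies of $E[p]$, so neither has nonzero invariants. By (T1), the groups $H^i(\Qp,M)$ for $i=0,1,2$ have dimensions $0$, $2\dim V$, $0$. Apply Proposition \ref{count} to $\bC(G_{\Qp},\Ep)$, using \eqref{evaluate}. By Shapiro's lemma, the result is that $H^1(\mK_\infty,\Ep)^\vee\cong\La[\Delta]^2$. So there is an exact sequence
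\[0\lra N\lra\La[\Delta]^2\lra W\lra0,\qquad W=\big(\wE^\pm(\mK_\infty)\ot\Qp/\Zp\big)^\vee.\]
The module $W$ is cohomologically trivial by Proposition \ref{pm}. It has no $p$-torsion, being dual to a divisible group. Hence $N$ is projective by Proposition \ref{resolution}.

As $\Delta$ is abelian, $\La[\Delta]$ is the product of the local rings $e\La[\Delta]$, where $e$ runs over the primitive idempotents of $\Zp[\Delta]$. Each $eN$ is free of rank at most two, and it remains to exclude rank two. In that case $eW$ would be $\La$-torsion, so $eW\ot_{\Zp}\Qp$ would have finite dimension. But by \eqref{injections}, $W\ot_{\Zp}\Qp$ surjects onto the linear dual of $\wE^\pm(\mK_n)\ot_{\Zp}\Qp\cong U^\pm\cap\mK_n$ for every $n$. This is a free $\Qp[\Delta]$-module whose rank tends to infinity with $n$, a contradiction.
\end{proof}

\section{Signed Selmer groups}\label{global}

We return to the global notation of the introduction, and assume (S1)--(S3) from now on. A prime in $\Si_p^{ss}$ is unramified in $K$ and totally ramified in the cyclotomic $\Zp$-extension $F_\infty$ of $F$. Hence $\mG=\Gal(K_\infty/F)$ is the product of $\Ga=\Gal(K_\infty/K)$ and $\Gal(K_\infty/F_\infty)$, and we identify the latter with $G$. Put $R=\La[G]$. By (S2) and Lemma \ref{torsion},
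\begin{equation}\label{notorsion}
E(K_\infty)[p]=0.
\end{equation}

\subsection{The local conditions}\label{definitions}

Let $v\in\Si$ be a finite prime, and let $w$ be one of the finitely many primes of $K_\infty$ above it. Define $J_w$ to be the quotient of $H^1(K_{\infty,w},\Ep)$ by
\[E(K_{\infty,w})\ot\Qp/\Zp,\qquad \wE^{s_v}(K_{\infty,w})\ot\Qp/\Zp,\qquad\text{or}\qquad 0,\]
according as $v$ lies in $\Si_p^{ord}$, $\Si_p^{ss}$ or $\Si_1$. The archimedean primes impose no condition, since $p$ is odd. Let $G_\Si(K_\infty)\subseteq G_\Si$ be the subgroup fixing $K_\infty$. For $\Si_0\subseteq\Si_1$, set
\[\Sel^{\s}_{\Si_0}(E/K_\infty)=\ker\Big(H^1(G_\Si(K_\infty),\Ep)\lra\bigoplus_{v\in\Si\setminus\Si_0,\ v\nmid\infty}\ \bigoplus_{w\mid v}J_w\Big).\]
Its dual is $X^{\s}_{\Si_0}$, and $X^{\s}=X^{\s}_{\emptyset}$.

\begin{lemma}\label{compare}
The kernel of the surjection $X^{\s}_{\Si_0}\to X^{\s}$ is finitely generated over $\Zp$.
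\end{lemma}

\begin{proof}
The kernel is a quotient of a finite sum of modules $J_w^\vee$ with $w\nmid p$. For such $w$, the group $J_w[p]$ is a quotient of $\varinjlim_nH^1(K_{n,w},E[p])$, where $K_n$ is the $n$-th layer of $K_\infty/K$. Each term of this limit has dimension at most $4$ by (T1), so $J_w[p]$ is finite.
\end{proof}

Let $\Si'$ consist of $\Si_p^{ord}$ and the finite primes in $\Si_1\setminus\Si_0$. For $v\in\Si'$, define a divisible quotient of the $G_{F_v}$-module $\Ep$ by
\[D_v=\tE_v[p^\infty]\ \text{ if }v\mid p,\qquad D_v=\Ep\ \text{ if }v\nmid p.\]
For $w\mid v$, the maps from $H^1(K_{\infty,w},\Ep)$ to $J_w$ and to $H^1(K_{\infty,w},D_v)$ have the same kernel. This is trivial if $v\nmid p$. If $v\mid p$, it is the description of the Kummer image at a good ordinary prime over a ramified $\Zp$-extension \cite[Proposition 2.4]{G99}. Put
\[B_v=\bigoplus_{w\mid v}H^0(K_{\infty,w},D_v),\qquad B=\bigoplus_{v\in\Si'}B_v.\]
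Note that $B^\vee$ is finitely generated over $\Zp$.

\subsection{A square presentation}

\begin{theorem}\label{square}
For every $\Si_0\subseteq\Si_1$ there are an $R$-module $\tX$, an integer $b$ and exact sequences of $R$-modules
\[0\lra X^{\s}_{\Si_0}\lra\tX\lra B^\vee\lra0,\qquad R^b\lra R^b\lra\tX\lra0.\]
\end{theorem}

\begin{proof}
Restriction of cochains and the maps $\Ep\to D_v$ define the complex
\[C=\Cone\Big(\bC(G_\Si,\Ep)\lra\bigoplus_{v\in\Si'}\bC(G_{F_v},D_v)\Big)[-1].\]
It consists of injective discrete $R$-modules in nonnegative degrees. We check that it satisfies the hypotheses of Proposition \ref{count} with $d=\sum_{v\in\Si_p^{ss}}[F_v:\Qp]$.

Let $V$ be a simple $R$-module. Put $C_V=\Hom_R(V,C)$, $M=\Hom(V,E[p])$ and $M_v=\Hom(V,D_v[p])$. By \eqref{notorsion}, neither $M$ nor $M^*$ has nonzero $G_\Si$-invariants. By \eqref{evaluate}, the cohomology sequence of the cone $C_V$ then gives $H^0(C_V)=0$ and the exact sequence
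\begin{multline*}
0\to\bigoplus_{v\in\Si'}H^0(F_v,M_v)\to H^1(C_V)\to H^1(G_\Si,M)\to\bigoplus_{v\in\Si'}H^1(F_v,M_v)\\
\to H^2(C_V)\to H^2(G_\Si,M)\to\bigoplus_{v\in\Si'}H^2(F_v,M_v)\to0.
\end{multline*}
The final zero comes from (T2), together with the surjectivity of $H^2(F_v,M)\to H^2(F_v,M_v)$, which follows from (T1). Taking dimensions, we get
\[h^1(V)-h^2(V)=\sum_{v\in\Si'}\chi(F_v,M_v)-\chi(G_\Si,M).\]
A complex conjugation has eigenvalues $1$ and $-1$ on $E[p]$. So $\dim H^0(F_v,M)$ is $\dim V$ for real $v$ and $2\dim V$ for complex $v$, and (T2) gives $\chi(G_\Si,M)=-[F:\Q]\dim V$. By (T1) we conclude that
\[h^1(V)-h^2(V)=\Big([F:\Q]-\sum_{v\in\Si_p^{ord}}[F_v:\Qp]\Big)\dim V=d\dim V.\]
Thus $H^1(C)^\vee$ has a presentation with $b$ generators and $b-d$ relations.

We now impose the signed conditions. By Shapiro's lemma and \eqref{notorsion}, the cohomology sequence of $C$ begins
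\[0\lra B\lra H^1(C)\lra H^1(G_\Si(K_\infty),\Ep)\lra\bigoplus_{v\in\Si'}\bigoplus_{w\mid v}H^1(K_{\infty,w},D_v).\]
Let $\tX$ be the dual of the kernel of the composite
\[H^1(C)\lra H^1(G_\Si(K_\infty),\Ep)\lra J^{ss}:=\bigoplus_{v\in\Si_p^{ss}}\bigoplus_{w\mid v}J_w.\]
This kernel is an extension of $\Sel^{\s}_{\Si_0}(E/K_\infty)$ by $B$, which gives the first exact sequence.

For $w\mid v\in\Si_p^{ss}$, the module $J_w^\vee$ is cyclic over $\Zp[[\Gal(K_{\infty,w}/\Qp)]]$, by (S3) and Proposition \ref{cyclic}. So it is generated by $[F_v:\Qp]$ elements over $\Zp[[\Gal(K_{\infty,w}/F_v)]]$. As $\mG$ permutes the primes above $v$ transitively, $(J^{ss})^\vee$ is generated by $d$ elements over $R$. Hence
\[\tX=\coker\big((J^{ss})^\vee\to H^1(C)^\vee\big)\]
has a presentation with $b$ generators and $(b-d)+d=b$ relations.
\end{proof}

\begin{corollary}\label{trivial}
If $X^{\s}$ is $\La$-torsion, then $\tX$ is $\La$-torsion, is cohomologically trivial for $G$, and has no nonzero finite $\La$-submodule.
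\end{corollary}

\begin{proof}
By Lemma \ref{compare} and the first exact sequence, $\tX$ is torsion. The kernel of $R^b\to R^b$ then has $\La$-rank zero, and so vanishes. Thus $0\to R^b\to R^b\to\tX\to0$ is exact, which gives the other two claims.
\end{proof}

\subsection{The projectivity theorems}

It remains to remove $B$.

\begin{lemma}\label{B}
Let $v\in\Si'$.
\begin{itemize}
\item[(a)] If $v\nmid p$ and $v\notin\Phi_{K/F}$, then $B_v$ is cohomologically trivial for $G$.
\item[(b)] If $v\mid p$, then $B_v$ is finite. It is cohomologically trivial for $G$ if $v$ is non-anomalous for $E/K$ or at most tamely ramified in $K/F$.
\end{itemize}
\end{lemma}

\begin{proof}
The $G$-module $B_v$ is a sum of modules induced from the modules $H^0(K_{\infty,w},D_v)$ over the decomposition groups $G_w=\Gal(K_{\infty,w}/F_{\infty,w})$. The order of the inertia subgroup of $G_w$ divides the ramification index of $v$ in $K/F$.

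(a) The residue field of $F_{\infty,w}$ has no extension of degree divisible by $p$. Hence $|G_w|$ is prime to $p$.

(b) The residue field $\kappa$ of $K_{\infty,w}$ is finite, and $H^0(K_{\infty,w},D_v)=\tE_v(\kappa)[p^\infty]$. The field $\kappa$ is a $p$-extension of the residue field of $K_w$, and a $p$-group acting on a nonzero finite abelian $p$-group has nonzero invariants. So $B_v=0$ if $v$ is non-anomalous.

If $v$ is at most tamely ramified, then every $p$-subgroup $P$ of $G_w$ acts faithfully on $\kappa$, and in particular is cyclic. By Lang's theorem \cite{La}, the Galois $H^1$ of an elliptic curve over a finite field vanishes, so $H^1(P,\tE_v(\kappa))=0$. All Tate cohomology groups of a finite module over a cyclic group have the same order, so they all vanish here.
\end{proof}

\begin{theorem}\label{main1}
Let $\Si_0\supseteq\Phi_{K/F}$. If $X^{\s}$ is $\La$-torsion with $\theta(X^{\s})\leq1$, then the $\Zp[G]$-module $X^{\s}_{\Si_0}/X^{\s}_{\Si_0}[p]$ is quasi-projective. If $X^{\s}$ is finitely generated over $\Zp$, then $X^{\s}_{\Si_0}$ is itself quasi-projective.
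\end{theorem}

\begin{proof}
Let $X'$ be the kernel of the surjection $\tX\to\bigoplus_{v\in\Si',\,v\nmid p}B_v^\vee$. It is cohomologically trivial by Corollary \ref{trivial} and Lemma \ref{B}(a). It contains $X^{\s}_{\Si_0}$ with finite index by Lemma \ref{B}(b). Since $pX^{\s}$ is finitely generated over $\Zp$, so are $pX^{\s}_{\Si_0}$ and $pX'$, by Lemma \ref{compare}. By the same lemma, $X^{\s}_{\Si_0}$ is finitely generated over $\Zp$ whenever $X^{\s}$ is. Both claims now follow from Proposition \ref{quasi}.
\end{proof}

\begin{theorem}\label{main2}
Let $\Si_0\supseteq\Phi_{K/F}$, and suppose that each $v\in\Si_p^{ord}$ is non-anomalous for $E/K$ or at most tamely ramified in $K/F$. If $X^{\s}$ is $\La$-torsion, then for some $r$ there is an exact sequence
\[0\lra\La[G]^r\lra\La[G]^r\lra X^{\s}_{\Si_0}\lra0.\]
If $X^{\s}$ is finitely generated over $\Zp$, then $X^{\s}_{\Si_0}$ is projective over $\Zp[G]$.
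\end{theorem}

\begin{proof}
Both $\tX$ and $B^\vee$ are cohomologically trivial, by Corollary \ref{trivial} and Lemma \ref{B}. Hence so is $X^{\s}_{\Si_0}$. Being a submodule of $\tX$, it is $\La$-torsion and has no nonzero finite $\La$-submodule. Proposition \ref{resolution} gives the resolution.

If $X^{\s}$ is finitely generated over $\Zp$, then so is $X^{\s}_{\Si_0}$, by Lemma \ref{compare}. Its torsion subgroup is a finite $\La$-submodule, hence zero, and Lemma \ref{projective} applies.
\end{proof}

\section{An application of Theorem \ref{square}}\label{applications}

For the applications of Theorems \ref{main1} and \ref{main2} to Kida's formula and to characteristic elements, we refer to \cite[Section 5]{Lim}. Since Theorem \ref{square} holds for every $\Si_0$, it also shows what the hypotheses of Theorem \ref{main2} are for.

\begin{proposition}\label{criterion}
Suppose that $X^{\s}$ is $\La$-torsion, and let $\Si_0$ be any subset of $\Si_1$. Then $X^{\s}_{\Si_0}$ has no nonzero finite $\La$-submodule. It has a free $\La[G]$-resolution of length one if and only if $B$ is cohomologically trivial for $G$.
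\end{proposition}

\begin{proof}
Corollary \ref{trivial} gives the first claim. It also shows that $B$ is cohomologically trivial if and only if $X^{\s}_{\Si_0}$ is. The latter condition is clearly necessary for such a resolution, and it is sufficient by Proposition \ref{resolution}.
\end{proof}

\begin{remark}\label{sharp}
Let $w\mid v\in\Si'$. Suppose that $H^0(K_{\infty,w},D_v)$ is nonzero and that a subgroup $P\subseteq G_w$ of order $p$ acts trivially on it. Then $H^1(P,B)\neq0$, so in Proposition \ref{criterion} there is no free resolution of length one. This happens when $v$ is anomalous for $E/K$ and $w$ is wildly ramified in $K_\infty/F_\infty$. It also happens when $v\in\Phi_{K/F}\setminus\Si_0$ is a prime of good reduction with $E(K_w)[p]\neq0$, whatever the residue degree of $v$ in $K/F$.
\end{remark}

\end{document}
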